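# Dominant Complex Orbits and Saturation of Tunneling in a Strongly Kicked Gaussian Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onishi, Shudo, Ikeda and Takahashi reproduced the plateaus and cliffs of the wave tunneling through a kicked Gaussian barrier with numerically selected complex orbits. We prove two theorems about the same model at strong kicks. On each plateau emitted before the center of the packet reaches the barrier, the exact wavefunction equals the Van Vleck term of one explicit complex orbit, with relative error $O(\hbar)$. The imaginary action of this orbit tends to a finite, explicit limit as the barrier height $k$ grows. For every fixed $\hbar$, and uniformly in time, we also obtain the transmitted wave. Its probability decreases only as $(\ln k)^{-1/2}$, with a coefficient given by a Planck integral.

PACS numbers: 05.45.Mt, 03.65.Sq, 03.65.Xp

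---

Tunneling lies outside real classical mechanics, but it can be described by complex classical orbits [1]. In a non-integrable system such orbits are very numerous, and the tunneling tail develops plateaus separated by cliffs [2]. The difficulty is to decide which orbits the quantum wave uses.

Onishi, Shudo, Ikeda and Takahashi [3] found this structure in a scattering map with no real chaos. They organized the orbits into generations attached to a complex stable manifold. A symbolic coding, developed further in [4], then selected a number of candidates that grows linearly with time. The selection rests on estimates of imaginary actions and was checked numerically. Stable manifolds also guide tunneling in flows [5], and the candidates have been related to Julia sets [6]; see [7] for a recent review. A small imaginary action does not, however, show that a saddle contributes. The recent criterion of [8] decides this from the adjacency relations among the saddles, of which this model has infinitely many. We know of no earlier proof of a tunneling formula for it.

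Here we determine the dominant orbit for strong kicks, with error bounds. This reduces the selection of [3,4] to one orbit per plateau and gives the plateau heights in closed form (Theorem 1). We then drop both the semiclassical approximation and the restriction to finite times (Theorem 2). In both regimes the exponential suppression of tunneling saturates as the barrier grows.

The model of [3] is
$$\mathcal H=p^2/2+k e^{-\gamma q^2}\sum_n\delta(t-n).$$
Rescale position and momentum by $\sqrt\gamma$, and put
$$x=\sqrt\gamma\,q,\qquad h=\gamma\hbar,\qquad \kappa=\gamma k=e^{L^2},\qquad v(x)=\kappa e^{-x^2}.$$
One step is $U=KF$, with $K=e^{-iv/h}$ and $F=e^{-ip^2/2h}$. The kernel of $F$ is $f(x-x')$, where $f(y)=(2\pi ih)^{-1/2}e^{iy^2/2h}$. The largest real kick is $\varpi\kappa$, with $\varpi=\sqrt{2/e}$. We call $x=-L$, where $v=1$, the edge of the barrier, and write $y=x+L$.

The incident state $\Psi$ is a Gaussian packet with momentum $b>0$ and squeezing parameter $\sigma$, centered at a distance $a>0$ before the edge. These three numbers stay fixed as $\kappa$ grows. Its free evolution, for $j\ge0$, is $F^j\Psi=A_je^{i\Phi_j(y)/h}$, where
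$$A_j=\frac{(\pi h)^{-1/4}\sigma^{1/2}}{(\sigma^2+ij)^{1/2}},\qquad 
\Phi_j(y)=b(y+a)-\frac{jb^2}{2}+\frac{i(y+a-jb)^2}{2(\sigma^2+ij)}.$$
At the edge, the imaginary action and the complex momentum are
$$\beta_j=\operatorname{Im}\Phi_j(0)=\frac{\sigma^2(a-jb)^2}{2(\sigma^4+j^2)},\qquad p_j=\Phi_j'(0)=\frac{b\sigma^2+ia}{\sigma^2+ij}.$$

The wave just before the $n$th kick, $\psi_n=K^{-1}U^n\Psi$, is
$$\psi_n(x)=A_1(2\pi ih)^{-(n-1)/2}\int_{\mathbb R^{n-1}}e^{iS/h}\,dz_1\cdots dz_{n-1},\tag{1}$$
$$S=\Phi_1(z_1+L)+\sum_{j=1}^{n-1}\Big[\tfrac12(z_{j+1}-z_j)^2-v(z_j)\Big],\qquad z_n=x.$$
The critical points of $S$ are the complex orbits of [3].

**Theorem 1.** *Let $a\le b\sigma^2$. Fix integers $J,m\ge1$ with $Jb<a$, put $n=J+m+1$, and fix a compact interval $\mathcal X\subset((m-1)\varpi,m\varpi)$. For every sufficiently large $\kappa$ and every $x=\kappa X$ with $X\in\mathcal X$, there is a critical point $z^c$ of $S$ such that*
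$$\psi_n(x)=A_1\,[\det S''(z^c)]^{-1/2}\,e^{iS(z^c)/h}\,[1+O(h)]\qquad(h\to0),\tag{2}$$
*uniformly in $X$, for one branch of the square root.*

*Let $w_-<w_+$ be the two real roots of $2mwe^{-w^2}=X$. As $\kappa\to\infty$,*
$$z^c_j=-L-(J-j)p_J+o(1)\quad(j<J),$$
$$z^c_J=-L-\frac{\ln2+i\pi+o(1)}{2L},\qquad z^c_{J+1}=w_-+O(L/\kappa),$$
*the later motion is uniform up to $o(1)$, and*
$$\operatorname{Im}S(z^c)=\frac\pi2+\beta_J+o(1).\tag{3}$$
*The first $J$ positions are holomorphic functions of $w=z_{J+1}$ on $|w|<1$, independent of $m$ and $X$. For some $w=O(L/\kappa)$ they give an orbit on the stable manifold $\mathcal W^s(0,0)$.*

The orbit approaches the edge monotonically. It arrives where the continued potential has reversed its sign, so the kick throws it forward to the top of the barrier.

At time $n$, the $m$th plateau therefore has height
$$|\psi_n|^2=\exp\{-[\pi+2\beta_{n-m-1}+o(1)]/\gamma\hbar\}.$$
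Since $\beta_J$ decreases with $J$ while $Jb<a$, the plateaus descend outward. To leading order in $k$, the cliffs between them lie at $q=mk\sqrt{2\gamma/e}$.

We use the saddle-point theorem [9] in the following form. Let $Z\subset\mathbb C^d$ be a compact, piecewise smooth $d$-dimensional contour, and let $T_0$ be holomorphic near $Z$. Suppose that $\operatorname{Im}T_0|_Z$ attains its minimum only at a smooth interior point, that this minimum is nondegenerate, and that the point is critical for $T_0$. Let $T$ be holomorphic and sufficiently close to $T_0$ on a fixed neighborhood of $Z$. Then $T$ has a unique critical point nearby, and for bounded holomorphic $\alpha$,
$$\int_Z\alpha\,e^{iT/h}dz=(2\pi ih)^{d/2}(\det T'')^{-1/2}e^{iT/h}\,[\alpha+O(h\sup|\alpha|)],\tag{4}$$
with the right side evaluated at that point. The case $T\ne T_0$ follows from the usual one by translating $Z$ near the minimum onto the new critical point and tapering off the translation. The statement is uniform over compact families.

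*Proof of Theorem 1.* The symbol $o(1)$ refers to $\kappa\to\infty$, and the positive constants $c,C$ do not depend on $\kappa$. Constants implied in estimates as $h\to0$ may depend on $\kappa$.

We first deform the contour, in the spirit of complex scaling [10]. Put $\theta=\arg p_J$; the hypotheses give $0<\theta<\pi/4$. Put $L_1=L+L^{-1/2}$ and $\eta=\pi/(2L_1)$. Let $\mathcal C$ arrive along the ray
$$z=-L_1-i\eta-\rho e^{i\theta},\qquad\rho\ge0,$$
continue by straight segments to $-1-i\eta$, to $0$ and to $x+2L$, and leave along a ray of direction $e^{i\theta}$.

Both $\operatorname{Re}z$ and $\operatorname{Im}z$ are nondecreasing along $\mathcal C$. Hence every kinetic term in
$$\operatorname{Im}S=\operatorname{Im}\Phi_1(z_1+L)+\sum_j\operatorname{Re}(z_{j+1}-z_j)\operatorname{Im}(z_{j+1}-z_j)-\sum_j\operatorname{Im}v(z_j)\tag{5}$$
is nonnegative on $\mathcal C^{n-1}$. Also $\operatorname{Im}\Phi_1(z+L)\ge c|z+L|^2-C$ on $\mathcal C$. On the two rays $|v|\le e^{-2\sqrt L}$. On the segments,
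$$\operatorname{Im}v=-e^{L^2-\operatorname{Re}z^2}\sin(\operatorname{Im}z^2)\le0,\tag{6}$$
because $0\le\operatorname{Im}z^2\le\pi$ there.

The kinetic terms give Gaussian decay along the rays, so $\int e^{-\operatorname{Im}S}|dz|\le C_\kappa(1+x)^n$. We may therefore replace $\mathbb R$ by $\mathcal C$ in (1): insert $\exp(-\epsilon\sum z_j^2)$, apply Cauchy's theorem, and let $\epsilon\to0$. Any part of $\mathcal C^{n-1}$ on which $\operatorname{Im}S\ge M$ then contributes $O((1+x)^nh^{-C}e^{-M/h})$.

Consider a path with $\operatorname{Im}S\le\beta_J+2$. Define
$$Z_-=\mathcal C\cap\{\operatorname{Re}z\le-L+L^{-1/2}\},\qquad Z_+=\mathcal C\cap\{\operatorname{Re}z\ge-\kappa^{-1/3}\}.$$
Between these two sets, (6) gives $-\operatorname{Im}v\ge c\min(e^{\sqrt L}L^{-3/2},\kappa^{1/3}/L)$, which tends to infinity. So all points of the path lie in $Z_-\cup Z_+$. The bound on $\Phi_1$ gives $z_1\in Z_-$.

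Let $z_{j+1}$ be the first point in $Z_+$. For $l\le j$ let $\rho_l$ be the ray parameter of $z_l$, taken to be zero off the ray. The step from $z_j$ to $z_{j+1}$ contributes at least
$$(L-o(1))\,[\eta(1-o(1))+\rho_j\sin\theta]$$
to (5). Thus $\rho_j=O(1/L)$, all $\rho_l$ are bounded, and
$$\operatorname{Im}S\ge\frac\pi2+Q_j-o(1),\tag{7}$$
where
$$Q_j=\operatorname{Im}\Phi_1(-\rho_1e^{i\theta})+\sin\theta\cos\theta\sum_{l<j}(\rho_{l+1}-\rho_l)^2$$
with $\rho_j$ set to zero.

The polynomial $Q_J$ has a positive definite quadratic part. It is the imaginary action of a free path ending at $y=0$. The stationary free path is $y_l=-(J-l)p_J$, and it lies on the ray $y=-\rho e^{i\theta}$ by the choice of $\theta$. Hence $\min Q_J=\beta_J$. There is consequently a $\mu\in(0,1/4)$, independent of $\kappa$, such that $Q_J\ge\beta_J+2\mu$ outside the box
$$\big|\rho_l-(J-l)|p_J|\big|\le|p_J|/2\qquad(l<J).$$
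For $j<J$, the value $Q_j$ is a value of $Q_J$ with $\rho_{J-1}=0$, so $Q_j\ge\beta_J+2\mu$ as well.

Call a contribution *negligible* if it is $O(h^{-C}e^{-(\beta_J+\pi/2+\mu)/h})$, and write $w=z_{J+1}$. If $\operatorname{Re}w\ge-1$, then $j\le J$. By (7), such paths are negligible unless

- $(z_1,\dots,z_{J-1})$ lies in the box,
- $z_J$ lies on the arc $\mathcal A=\{z\in Z_-:\rho\le L^{-1/2}\}$, and
- $\operatorname{Re}w\le L$.

The last condition holds because a jump to $\operatorname{Re}w\ge L$ costs at least $\pi-o(1)$. Paths with $\operatorname{Re}w\le-2L$ are negligible, since their kinetic terms exceed $cL^2$. The range $-2L\le\operatorname{Re}w\le-1$ is excluded below.

Next we integrate over the incoming part of the path. Near the box $v=O(e^{-cL})$. So (4) applies to $z_1,\dots,z_{J-1}$ when $z_J+L$ lies in a fixed small disc, and the resulting phase is $\Phi_J(z_J+L)+o(1)$. For $J=1$ there is nothing to integrate.

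For $-2\le\operatorname{Re}w\le L+1$ and $|\operatorname{Im}w|\le1$, put
$$s=\frac{L+\operatorname{Re}w}{2L},\qquad z_J=-L+\frac{\ln s-i\pi+\zeta}{2L}.$$
For $|\zeta|\le5\sqrt L$, the phase of the $z_J$ integral is
$$\Phi_J(0)+\tfrac12(w+L)^2+s(1-\ln s+i\pi)+s(e^\zeta-1-\zeta)+O(|e^\zeta|/L)+o(1).\tag{8}$$
The ends of $\mathcal A$ are $\zeta_A=-2\sqrt L(1+e^{i\theta})+O(1)$ and $\zeta_B=2\sqrt L-\ln s+i\pi(1-L/L_1)$. Replace $\mathcal A$ by the polygon
$$\zeta_A\to-1-i\to1+i\to\operatorname{Re}\zeta_B+i\to\zeta_B.$$
Its four sides behave as follows.

1. On the first side, $\operatorname{Im}(e^\zeta-\zeta)\ge1-1/e$.
2. On the second, $\zeta=(1+i)r$ and $\operatorname{Im}(e^\zeta-\zeta)=e^r\sin r-r$. This is positive except for a nondegenerate zero at $r=0$.
3. On the third, $\operatorname{Im}(e^\zeta-\zeta)=|e^\zeta|\sin1-1\ge c|e^\zeta|$, which absorbs the errors in (8).
4. On the fourth, $2\le\operatorname{Im}z_J^2\le\pi-cL^{-3/2}$ and $|v|\ge e^{\sqrt L}$. Thus $-\operatorname{Im}v\to\infty$, while $\operatorname{Im}\zeta$ stays bounded.

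Formula (4) applies again. The incoming wave is a single saddle term, with relative error $O(h)$, and its saddle $z_J(w)$ lies at $\zeta=o(1)$. Its action $S_{\rm in}(w)$ is holomorphic and satisfies $S_{\rm in}'=w-z_J(w)$. For real $w$,
$$\operatorname{Im}S_{\rm in}=\beta_J+\pi s+o(1),\qquad \operatorname{Im}S_{\rm in}'=\frac{\pi+o(1)}{2L}.\tag{9}$$

We turn to the outgoing part,
$$G(w)=(2\pi ih)^{-m/2}\int_{\mathcal C^{m-1}}e^{iW/h}\,dz_{J+2}\cdots dz_{n-1},$$
$$W=\sum_{l=J+1}^{n-1}\tfrac12(z_{l+1}-z_l)^2-\sum_{l=J+2}^{n-1}v(z_l).$$
We claim two things.

(a) For $w\in\mathcal C$ with $-2L\le\operatorname{Re}w\le-1$, we have $G(w)=O(h^{-C}e^{-c\kappa\eta/h})$.

(b) Within a $\kappa$-independent distance of $[-1,L]$, $G$ is a single saddle term, with relative error $O(h)$ and action $S_{\rm out}=(x-w)^2/2m+O(e^{-\kappa})$.

Both are immediate for $m=1$. For $m\ge2$, take $z_{J+1}=w_0\in\mathcal C$ with $|\operatorname{Re}w_0|\le2L$. Write $x_l=\operatorname{Re}z_l$ and
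$$D_l=2x_l-x_{l-1}-x_{l+1}-\operatorname{Re}v'(z_l),\qquad D=\max_{J+2\le l<n}|D_l|.$$
In this definition we switch off $v'$ by a Lipschitz cutoff between $x_l=3L$ and $4L$. On $\mathcal C$ we have $|v'|\le(\varpi+o(1))\kappa$, and $|v'|\le1$ where $|\operatorname{Re}z|\ge2L$. Thus $D_l$ differs from $\operatorname{Re}\partial W/\partial z_l$ by at most one.

Suppose $D\le\epsilon\kappa$, with $\epsilon$ small and fixed. Assume that $|x_l|\le2L$ for some $l\ge J+2$, and take the last such $l$. There is a preceding index with the same property, possibly $J+1$. Between the two, all second differences are $O(\epsilon\kappa)$, so $x_l-x_{l-1}=O(\epsilon\kappa)$. Only one large kick remains, and hence
$$x\le(m-1)(\varpi+O(\epsilon))\kappa.$$
This contradicts $X\in\mathcal X$. So all second differences are $O(\epsilon\kappa)$, and the $z_l$ are real and lie in $[c\kappa,x]$. Near such points $v=O(e^{-\kappa})$.

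Now displace the contour by $z_l\mapsto z_l+i\tau\operatorname{cl}(D_l)$, where $\operatorname{cl}(r)=\max(-1,\min(1,r))$. The displacement is bounded and Lipschitz, so it preserves the integral. Within distance one of $\mathcal C$ we have $|v''|\le C\kappa$. Therefore $\operatorname{Im}W$, which was at least $-1$, changes by at least
$$\tau\sum_lD_l\operatorname{cl}(D_l)-C\tau^2\kappa-C.$$
Inverting the second differences gives $|z_l|\le C(\kappa+D)$. Replacing $w_0$ by a point $w$ within distance $\tau'$ thus changes $W$ by at most $C\tau'(\kappa+D)$. Choose $\tau$ small compared with $\epsilon$, and then $\tau'$ smaller still, both independent of $\kappa$. Then $\operatorname{Im}W\ge cD$ on the part $D\ge\epsilon\kappa$.

On the part $D\le\epsilon\kappa$, the displacement lowers $\operatorname{Im}W$ by at most $O(e^{-\kappa})$ when $w=w_0$. In case (a) the first kinetic term alone is at least $c\kappa\eta$, which proves (a).

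In case (b), on this part,
$$W=\frac{(x-w)^2}{2m}+\tfrac12(z-z^w)\cdot\Lambda(z-z^w)+O(e^{-\kappa}).$$
Here $\Lambda$ is the positive second-difference matrix and $z^w$ is the uniform motion from $w$ to $x$. The contour is
$$z-z^w=\xi+i\tau\operatorname{cl}(\Lambda\xi)+e_0,$$
with $\xi$ real and a constant vector $e_0=O(\tau'+\eta)$. For $e_0=0$, the quadratic form has imaginary part $\tau\Lambda\xi\cdot\operatorname{cl}(\Lambda\xi)$, whose only minimum is the nondegenerate one at $\xi=0$. For small $e_0$ it remains at least $c|\xi|$ on $|\xi|\ge1$. So (4) applies. Since $|\operatorname{Im}S_{\rm out}|\le C(\tau'+\eta)\kappa$, the part $D\ge\epsilon\kappa$ is exponentially smaller if $\tau'$ is small. This proves (b).

By (a), only the integral over $w\in\mathcal C$ from $-1-i\eta$ to $L$ is left. Its phase is
$$T=S_{\rm in}-v+S_{\rm out}=\frac{x^2}{2m}+\kappa\,[T_0(w)+O(L^2/\kappa)],\qquad T_0=-e^{-w^2}-\frac{Xw}m.$$
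Deform the path to the curve $w=r+i\epsilon'T_0'(r)$, $-1\le r\le L$, with $\epsilon'$ small and fixed, and join it vertically to the endpoints.

On the vertical pieces $\operatorname{Re}T'\le-c\kappa$, so $\operatorname{Im}T$ is least at their upper ends. There it is at least $c\kappa\eta$ on the left, and it equals $\beta_J+\pi+o(1)$ on the right. Both pieces are negligible.

On the curve, $\operatorname{Im}T_0\ge\epsilon'T_0'(r)^2/2$, and $|T_0'|$ is bounded below away from its simple zeros $w_\pm$. Formula (4), with small parameter $h/\kappa$, gives two saddles. Since $T'(w_\pm)=O(L)$ and $|T''(w_\pm)|\ge c\kappa$, they lie at $w_\pm+O(L/\kappa)$. Their imaginary actions are $\operatorname{Im}S_{\rm in}(w_\pm)+O(L^2/\kappa)$. By (9), the one near $w_+$ exceeds the other by
$$(\pi+o(1))\,\frac{w_+-w_-}{2L}>0.$$
The saddle near $w_-$ therefore dominates. It has $s=1/2+o(1)$, which gives (3) and the stated positions, and it also dominates all negligible terms. By the Schur complement formula, the determinants of the successive integrations multiply to $\det S''$. This proves (2).

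Finally, the equation of motion for $l\ge J+1$ can be written as
$$z_l=\frac{z_{l-1}+z_{l+1}}{2+2\kappa e^{-z_l^2}},\qquad z_J=z_J(z_{J+1}).$$
Near $w=0$ we have $z_J(w)=-L+O(1/L)$, and $z_J'=O(1/L)$ by Cauchy's estimate. The right side is thus a contraction on the sequences that tend to zero and satisfy $\sup|z_l|\le L/\kappa$. Its fixed point is the asserted orbit on $\mathcal W^s(0,0)$. ∎

The same contour bounds the transmission probability $P_n=\int_0^\infty|\psi_n|^2dx$.

**Corollary.** *Let $b<a\le b\sigma^2$, let $J$ be the largest integer with $Jb<a$, and fix $n\ge J+2$. As $\kappa\to\infty$,*
$$\pi-o(1)\le\liminf_{h\to0}(-h\ln P_n)\le\limsup_{h\to0}(-h\ln P_n)\le\pi+2\beta_J+o(1),$$
*and $2\beta_J\le b^2/\sigma^2$.*

*Proof.* The right inequality follows by integrating (2). The bound on $\beta_J$ follows from $0<a-Jb\le b$.

For the left inequality, note that the derivation of (7) holds uniformly in $x\ge0$ for any fixed $\theta\in(0,\pi/4)$. Since $\operatorname{Im}\Phi_1\ge0$ on the real axis, $Q_j\ge-C\theta$. Hence
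$$|\psi_n(x)|^2=O\big((1+x)^{2n}h^{-C}e^{-(\pi-C\theta-o(1))/h}\big).$$
Integrate this over $x\le e^{\theta/h}$. Every moment of $|\psi_n|^2$ is bounded by a power of $1/h$, because $v$ has bounded derivatives. Chebyshev's inequality with a high moment therefore disposes of larger $x$. Let $\theta$ be arbitrarily small. ∎

For comparison, the zero-energy WKB exponent of the static barrier $v$ is $4\sqrt{\pi\kappa}$, which is unbounded.

We now keep $h$ fixed and arbitrary. Classically the barrier is still opaque. A real orbit starting at $x\le-L/2$ with momentum below $L/3$ cannot pass without landing in $[-L+1,-1]$, where the kick exceeds $e^L$ and reflects it. The classical transmission of the packet's Wigner distribution is therefore $O(\kappa^{-c})$. The quantum transmission is much larger.

To state it, consider free motion interrupted by projections onto $y<0$, an evolution studied in [11]:
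$$\varphi_1=F\Psi,\qquad\varphi_{j+1}=F\,1_{y<0}\,\varphi_j,\qquad g_j=\varphi_j|_{y=0},\qquad g_0=0.$$
The numbers $g_j$ do not depend on $\kappa$. Define also
$$E(y)=\frac{h^{-is}e^{-\pi s/2}\,\Gamma(-is)}{2L}\quad\text{with } s=\frac y{2Lh},\qquad t=1_{x>0}\,K\,f(y)E(y).$$

**Theorem 2.** *Fix any $h,a,b,\sigma>0$. Then $g_1\ne0$ and $|g_j|\le Cj^{-3/2}$. As $\kappa\to\infty$, uniformly in $n\ge2$,*
$$\Big\|1_{x>0}U^n\Psi-\sum_{j=1}^{n-1}g_jF^{n-1-j}t\Big\|=O(L^{-3/4}),\tag{10}$$
$$P_n=\frac{\sum_{j<n}|g_j|^2}{2\sqrt{\ln\kappa}}\int_{1/(2h)}^\infty\frac{ds}{s(e^{2\pi s}-1)}+O\big((\ln\kappa)^{-5/8}\big).\tag{11}$$

The integral behaves as $(h/\pi)e^{-\pi/h}$ for small $h$, so the exponent $\pi$ appears again. The Planck factor comes from the Fourier transform of an exponential chirp, as it does in Hawking radiation [12].

From here on, constants may depend on $h,a,b,\sigma$, but not on $L$ or on time. Write $\varepsilon_j=j^{-3/2}$. The first lemma makes the errors of successive steps summable.

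**Lemma 1.** *We have $|g_j|\le C\varepsilon_j$, and*
$$|\varphi_j'(y)|\le C\varepsilon_j(1+|y|)\quad(y\le0),\qquad|\varphi_j(y)|+|\varphi_j'(y)|\le C\varepsilon_j\quad(y\ge0),$$
$$\varphi_j(y)=g_{j-1}f(y)\,\frac{ih}y+O(\varepsilon_jy^{-2})\qquad(y\ge1).\tag{12}$$

*Proof.* Put $\omega=e^{i\pi/4}$, and let $N$ be the centered normal density of variance $h$. The function $u_1(r)=\varphi_1(\omega r)$ has Gaussian decay on the real line. Define entire functions by $u_{j+1}=N*(1_{r<0}u_j)$. Writing $1_{r<0}=1-1_{r>0}$, iterating and continuing analytically gives
$$u_j(y/\omega)=F^j\Psi(y)-\sum_{l<j}\int_0^\infty\frac{e^{i(y-\omega\rho)^2/[2h(j-l)]}}{\sqrt{2\pi h(j-l)}}\,u_l(\rho)\,d\rho.\tag{13}$$
In the sector $0\le\arg(-y)\le\pi/4$ the exponentials have modulus at most one, and (13) is bounded. Jordan's lemma then lets us rotate the half-line in the definition of $\varphi_{j+1}$. By induction, $\varphi_j(y)=u_j(y/\omega)$ and
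$$\varphi_{j+1}(y)=\omega f(y)\int_0^\infty e^{i\omega y\rho/h-\rho^2/2h}\,u_j(-\rho)\,d\rho.\tag{14}$$

A centered random walk with finite positive variance, started at $r\le0$, stays nonpositive for $l$ steps with probability at most $C(1+|r|)l^{-1/2}$ [13]. Apply this to the first third of a Gaussian walk and to its reversed last third. Bound the density of the middle third by $Cl^{-1/2}$. The transition density of the killed walk is then at most $C(1+|r|)(1+|r'|)l^{-3/2}$.

Hence $|u_j(r)|\le C\varepsilon_j(1+|r|)$ for $r\le0$, which includes the bound on $g_j$. One more convolution gives the same bound for $u_j'$, and also $\int_0^\infty(1+\rho)|u_j|\,d\rho\le C\varepsilon_j$.

For $y\le0$, differentiate (13). The derivative of the $l$-step kernel is at most $C\varepsilon_l(|y|+\rho)$, and likewise $|(F^j\Psi)'|\le C\varepsilon_j(1+|y|)$. The bound on $\varphi_j'$ follows from $\sum_{l<j}\varepsilon_l\varepsilon_{j-l}\le C\varepsilon_j$.

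For $y\ge0$, use (14), in which $|e^{i\omega y\rho/h}|=e^{-y\rho/(\sqrt2h)}$ and $e^{-\rho^2/2h}u_j(-\rho)=g_j+O(\varepsilon_j\rho)$. This gives the remaining bounds and (12). ∎

Say that a state $u$ *leaves to the right with error $\epsilon$* if
$$\|U^lu-F^lu\|+\|1_{x<L+1}F^lu\|\le\epsilon\qquad\text{for all }l\ge1.$$
Leaving to the left is the mirror notion. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ below $1$ and to $1$ above $2$. The next lemma, which also holds in mirror form, is a propagation estimate of the type introduced by Enss [14].

**Lemma 2.** *Let $u$ be supported in $x\ge x_0$, with $R\ge\sqrt L\ge2$ and $x_0+R/2\ge L+1$.*

*(i) The state $\chi(p/R)u$ leaves to the right with error $CL^{-2}\|u\|$.*

*(ii) Suppose $u=e^{i\Theta/h}\alpha$ on an interval and vanishes elsewhere. Let $\Theta'$ be monotone with $\Theta'\ge\lambda\ge4R$, and let $M$ be the sum of $\sup|\alpha|$ and the total variation of $\alpha$. Then $u$ leaves to the right with error $C(L^{-2}\|u\|+M\lambda^{-1/2})$.*

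*Proof.* In the Fourier integral for the kernel of $F^l\chi(p/R)$, the phase has derivative $x-x'-lp$. For $x\le x_0+lR/2$, $x'\ge x_0$ and $p\ge R$, its modulus is at least
$$lp/2+(x_0+lR/2-x)+(x'-x_0).$$
Repeated integration by parts bounds the Hilbert–Schmidt norm of this block of the kernel by $C(lR^2)^{-2}$. For $x\ge x_0+lR/2\ge L+l$ we have $|K-1|\le e^{-2Ll}/h$. The identity $U^l-F^l=\sum_{j=1}^lU^{l-j}(K-1)F^j$ now gives (i).

For $p\le2R$ we have $\Theta'-p\ge(\lambda+|p|)/3$. One integration by parts bounds the Fourier transform of $u$ there by $CM/(\lambda+|p|)$. Thus $\|(1-\chi(p/R))u\|\le CM\lambda^{-1/2}$, and (ii) follows from (i). ∎

*Proof of Theorem 2.* Errors in equations between states are measured in $L^2$ norm. Put $R=\sqrt L$ and
$$\tilde\psi_j=1_{y<2R}\,\varphi_j+1_{y>2R}\,g_{j-1}fE.$$
We shall prove the one-step identity
$$K\tilde\psi_j=F^{-1}\tilde\psi_{j+1}+\ell_j+g_{j-1}t+O(\varepsilon_jL^{-3/4}),\tag{15}$$
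where $\ell_j$ leaves to the left with error $O(\varepsilon_j/L)$.

We begin with the region $y<\delta$, where $\delta=(\ln L)/2L$. Recall that $v=e^{2Ly-y^2}$, and set
$$d=K1_{y<\delta}-1_{y<0},\qquad\hat d(p)=\int e^{-ipy/h}d(y)\,dy.$$
For $y<0$ we have $|d|\le e^{2Ly}/h$. Hence $\||y|(1+|y|)d\|=O(\delta^{3/2})=O(1/L)$, and Lemma 1 gives
$$K1_{y<\delta}\,\varphi_j=1_{y<0}\,\varphi_j+g_jd+O(\varepsilon_j/L).\tag{16}$$

On $[0,\delta]$, $v'$ is increasing and at least $L$. Integration by parts gives $\hat d(p)=O(1/L)$ for $|p|\le2R$. With $d_\pm=\chi(\pm p/R)d$, it follows that
$$d=d_++d_-+O(L^{-3/4}),\qquad\|yd_+\|=O(1/L).$$
The state $d_-$ leaves to the left by Lemma 2(i). In the kernel of $F$, use $|e^{iy'^2/2h}-1|\le C|y'|$ to obtain
$$Fd_+=f(y)\,\chi(y/R)\,\hat d(y)+O(1/L).\tag{17}$$

To compute $\hat d(p)$ for $p>0$, replace $K$ by $\exp(-ie^{2Ly}/h)$. This changes $d$ in norm by at most $C\|y^2e^{2Ly}1_{y<\delta}\|=O(1/L)$. Then extend the integral from $\delta$ to $+\infty$. Integration by parts shows that this adds $O(1/(L^2+p))$, whose norm is $O(1/L)$.

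Now substitute $r=e^{2Ly}$ and use
$$\int_0^\infty(e^{-ir/h}-1_{r<1})\,r^{z-1}dr=\Gamma(z)(i/h)^{-z}-\frac1z\qquad(|\operatorname{Re}z|<1)$$
at $z=-ip/(2Lh)$. The result is
$$\hat d(p)=E(p)-\frac{ih}p+O(1/L)\quad\text{in }L^2(p>0).\tag{18}$$

On $y>2R$, the term $-ih/y$ from (17) and (18) cancels the leading term of (12). The remainder in (12) has norm $O(\varepsilon_jR^{-3/2})$ there. On $y<2R$, (17) has norm $O(R^{1/2}/L)$. Therefore
$$\varphi_{j+1}+g_jFd_+=\tilde\psi_{j+1}+O(\varepsilon_jL^{-3/4}).$$
Together with (16), this accounts for the region $y<\delta$ in (15).

The rest of $K\tilde\psi_j$ has four pieces.

1. The piece $\delta<y<1$ leaves to the left by Lemma 2(ii), with $\lambda=L^2$ and $M=O(\varepsilon_j)$.
2. So does the piece $1<y<L-1$, with $\lambda=e^L$, $M=O(\varepsilon_jL)$ and momentum cutoff $4L$ in place of $R$. The bound on $M$ uses Lemma 1 and $|E|+|E'|\le C/y$ for $y\ge1$.
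3. The piece $L-1<y<L$ has norm $O(\varepsilon_j/L)$.
4. The piece $y>L$ is exactly $g_{j-1}t$.

This proves (15).

In the same way, $t=t_1+t_2+O(1/L)$, where
$$t_1=1_{1<x<L-1}KfE,\qquad t_2=1_{x>L+1}fE.$$
Apply Lemma 2(ii) to $t_1$ with $\Theta=-v$, $\lambda=e^L$, $M=O(L)$ and cutoff $4L$. Apply it to $t_2$ with $\Theta=y^2/2$, $\lambda=2L$, $M=O(1/L)$ and cutoff $\sqrt L$. It follows that $t$ leaves to the right with error $O(1/L)$.

Now iterate (15), starting from $\psi_1=\tilde\psi_1+O(1/L)$. Since $U$ is unitary and $\sum\varepsilon_j<\infty$,
$$U^n\Psi=K\tilde\psi_n+\sum_{j<n}U^{n-j}(\ell_j+g_{j-1}t)+O(L^{-3/4})$$
uniformly in $n$. Restricting to $x>0$ gives (10).

It remains to take the norm. From $|\Gamma(is)|^2=\pi/(s\sinh\pi s)$,
$$\|t\|^2=\frac1{2L}\int_{1/(2h)}^\infty\frac{ds}{s(e^{2\pi s}-1)}.$$
For $l\ge1$, we have $\langle t_1,F^lt\rangle=O(L^{-3/2})$, because $t$ leaves to the right. Integration by parts gives $|F^{-1}t_2(y)|\le C/(Ly)$ for $y>0$, so $\|1_{x>0}F^{-1}t_2\|=O(L^{-3/2})$. Since $\|1_{x<0}F^{l-1}t\|=O(1/L)$, we get
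$$\langle t_2,F^lt\rangle=\langle F^{-1}t_2,F^{l-1}t\rangle=O(L^{-3/2}).$$
Thus $\langle t,F^lt\rangle=O(L^{-3/2})$ uniformly in $l\ge1$. As $\sum|g_j|<\infty$, (10) yields
$$P_n=\|t\|^2\sum_{j<n}|g_j|^2+O(L^{-5/4}),$$
which is (11). ∎

Both theorems concern strong kicks. The threshold on $\kappa$ in Theorem 1 has not been computed and depends on $n$, so we make no claim at the value $\gamma k=2.5$ used numerically in [3]. That theorem also leaves out the cliffs themselves and the inner region, where $Jb\ge a$. Within its range it proves the mechanism proposed in [3]: each plateau comes from a family of orbits attached to the complex stable manifold. It also shows that the crossing is made by one complex kick at the edge, whose imaginary action tends to $\pi/(2\gamma)$ however high the barrier is. Theorem 2 shows that scattering at the same edge governs transmission for every $\hbar$ and at all times.

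---

[1] W. H. Miller, Adv. Chem. Phys. **25**, 69 (1974).

[2] A. Shudo and K. S. Ikeda, Phys. Rev. Lett. **74**, 682 (1995).

[3] T. Onishi, A. Shudo, K. S. Ikeda and K. Takahashi, Phys. Rev. E **64**, 025201(R) (2001); arXiv:nlin/0105067.

[4] T. Onishi, A. Shudo, K. S. Ikeda and K. Takahashi, Phys. Rev. E **68**, 056211 (2003); arXiv:nlin/0301004.

[5] D. G. Levkov, A. G. Panin and S. M. Sibiryakov, *Signatures of unstable semiclassical trajectories in tunneling*, arXiv:0811.3391.

[6] A. Shudo, Y. Ishii and K. S. Ikeda, J. Phys. A **42**, 265101 and 265102 (2009).

[7] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926.

[8] I. Aniceto, J. Feldbrugge and C. J. Howls, *Which Saddles Contribute? The South-East Rule for Multidimensional Integrals*, arXiv:2606.28271.

[9] M. V. Fedoryuk, *The Saddle-Point Method* (Nauka, Moscow, 1977); J. Sjöstrand, Astérisque **95** (1982), Sec. 2.

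[10] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[11] J. J. Halliwell and J. M. Yearsley, *On the Relationship Between Complex Potentials and Strings of Projection Operators*, arXiv:1006.4788.

[12] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[13] M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976); G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sec. 5.1.

[14] V. Enss, Commun. Math. Phys. **61**, 285 (1978).
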